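\documentclass[11pt]{amsart}

\title{An upper bound for the number of Wolstenholme pseudoprimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
A Wolstenholme pseudoprime is a composite number $n$ such that $\binom{2n-1}{n-1} \equiv 1 \pmod n$.
Any counterexample to the converse of Wolstenholme's theorem is such a number.
Broughan, Luca, and Shparlinski showed that at most $x \exp(-(1/\sqrt2 + o(1))\sqrt{\log x \log\log x})$ of them lie below $x$.
We raise the exponent of $\log x$ from $1/2$ to $4/5$, proving the bound $O(x \exp(-(\log x)^{4/5}/250))$.
The same bound holds for Catalan pseudoprimes and for Morley pseudoprimes.
\end{abstract}

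\maketitle

\section{Introduction}

A composite number $n$ is said to be a \emph{Wolstenholme pseudoprime} when
\begin{equation}\label{equ:wol}
\binom{2n-1}{n-1} \equiv 1 \pmod n .
\end{equation}
The name comes from the theorem of Wolstenholme~\cite{Wol}, by which every prime $n \geq 5$ satisfies (\ref{equ:wol}) even modulo $n^3$.
A conjecture of J.~P.~Jones asserts that no composite number does so (see~\cite[B31]{Guy} and~\cite[Section~9]{Mes}).
This conjecture is still open.
It has been verified for several special families of integers by McIntosh~\cite{McI}, Trevisan and Weber~\cite{TW}, Helou and Terjanian~\cite{HT}, and Hussein~\cite{Hus}.
The weaker congruence (\ref{equ:wol}) does have composite solutions, for instance the squares of the odd primes and $27173 = 29 \cdot 937$.

Let $\mathcal{W}$ denote the set of Wolstenholme pseudoprimes.
For a set $\mathcal{S}$ of positive integers, $\mathcal{S}(x)$ will be the set of its elements not exceeding $x$.

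Every odd $n \in \mathcal{W}$ is coprime to $\binom{2n}{n}$.
Sanna~\cite{San} showed that $O(x/\sqrt{\log x})$ integers $n \leq x$ have the latter property, and Ford and Konyagin~\cite[Theorem~3]{FK} later found the asymptotic formula.

\begin{thm}\label{thm:FK}
As $x \to +\infty$, the number of $n \leq x$ coprime to $\binom{2n}{n}$ is asymptotic to $c x / \log x$, where $c = 1.526\ldots$.
\end{thm}

Since $c > 1$, coprimality alone cannot show that the elements of $\mathcal{W}$ are rarer than the primes.
That they are is a result of Broughan, Luca, and Shparlinski~\cite{BLS}, whose bound is, to our knowledge, the best so far.

\begin{thm}\label{thm:BLS}
As $x \to +\infty$,
\begin{equation*}
\#\mathcal{W}(x) \leq x \exp\!\left(-\left(\frac1{\sqrt2} + o(1)\right)\sqrt{\log x \log\log x}\right) .
\end{equation*}
\end{thm}

Two other kinds of pseudoprimes come from central binomial coefficients.
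An odd composite number $n$ is a \emph{Catalan pseudoprime}, in the sense of Aebi and Cairns~\cite{AC}, if
\begin{equation*}
(-1)^{(n-1)/2}\binom{n-1}{(n-1)/2} \equiv 1 \pmod n .
\end{equation*}
It is a \emph{Morley pseudoprime}~\cite{Aeb} if the same holds with $4^{n-1}$ on the right-hand side.
For primes $n \geq 5$, Morley~\cite{Mor} proved this last congruence modulo $n^3$.

We treat the three kinds together.
Choose $g$, $\nu$, and $b$ in one of the following ways:
\begin{equation*}
\begin{array}{llll}
\mathrm{(W)} & g = 1, & \nu(n) = n, & b = 2 ; \\
\mathrm{(C)} & g = -1, & \nu(n) = (n-1)/2, & b = 1 ; \\
\mathrm{(M)} & g = -1/16, & \nu(n) = (n-1)/2, & b = 1 .
\end{array}
\end{equation*}
Put $B(N) := g^N \binom{2N}{N}$ for integers $N \geq 0$, and define
\begin{equation*}
\mathcal{N} := \big\{n \text{ odd and composite} : B(\nu(n)) \equiv b \!\!\pmod p \text{ for every prime } p \mid n \big\} .
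\end{equation*}
In the respective cases, $\mathcal{N}$ contains the odd Wolstenholme pseudoprimes, the Catalan pseudoprimes, and the Morley pseudoprimes.
Our result is the following.

\begin{thm}\label{thm:main}
In each of the cases \textup{(W)}, \textup{(C)}, \textup{(M)}, and for every $x \geq 3$,
\begin{equation*}
\#\mathcal{N}(x) \ll x \exp\!\left(-\frac{(\log x)^{4/5}}{250}\right) .
\end{equation*}
\end{thm}

The number $\binom{2n-1}{n-1}$ is odd only when $n$ is a power of $2$, so $\mathcal{W}(x)$ has $O(\log x)$ even elements.
This gives a corollary.

\begin{cor}\label{cor:main}
For $x \geq 3$, there are $O(x \exp(-(\log x)^{4/5}/250))$ Wolstenholme, Catalan, or Morley pseudoprimes up to $x$.
In particular, this bound applies to the counterexamples to Jones's conjecture.
\end{cor}

This does not settle Jones's conjecture, and we do not expect the bound to be sharp.

A bound of the shape in Theorem~\ref{thm:BLS} is what one gets by using the congruence modulo the largest prime factor of $n$ and discarding the smooth numbers.
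To go further, we use many prime factors of $n$ at the same time, in two ways.
For primes of medium size, we show that the congruences $B(\nu(n)) \equiv b \pmod p$ are to some extent independent (Lemma~\ref{lem:several}).
For smaller primes, we use only that $B(\nu(n))$ is nonzero modulo $p$, and we prove a large deviation estimate for the number of bases in which an integer has only small digits (Lemma~\ref{lem:deviation}).
The proof is elementary and unconditional.

\subsection*{Notation}

The letter $p$, with or without subscripts, is reserved for odd primes.
Congruences to odd moduli are taken in $\mathbb{Z}[1/2]$.
Both $U = O(V)$ and $U \ll V$ mean that $|U| \leq CV$ for an absolute constant $C$.
Throughout, $L := \log x$.

\section{Preliminaries}

We begin with the basic congruences.

\begin{lem}\label{lem:lucas}
Let $N = \sum_j N_j p^j$ be the base-$p$ expansion of an integer $N \geq 0$, and let $d$ and $m$ be odd positive integers.
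\begin{enumerate}
\item[(i)] We have $B(N) \equiv \prod_j B(N_j) \pmod p$.
Moreover, $B(N) \not\equiv 0 \pmod p$ if and only if $N_j \leq (p-1)/2$ for all $j$.
\item[(ii)] We have $B(\nu(pm)) \equiv B(\nu(m)) \pmod p$.
\item[(iii)] We have $\nu(dm) \equiv \nu(d) \pmod d$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from Lucas's theorem and $g^p \equiv g \pmod p$.
In case (W), part (ii) is immediate from (i).
In the other two cases, $\nu(pm) = p\,\nu(m) + (p-1)/2$ and $-g$ is a square, so that $B((p-1)/2) \equiv (-g)^{(p-1)/2} \equiv 1 \pmod p$, and again (ii) follows from (i).
Part (iii) is clear.
\end{proof}

The next lemma bounds the multiplicities of the values of $B$, and of its shifted quotients, modulo $p$.
Its proof is the gap argument applied to factorials by Garaev, Luca, and Shparlinski~\cite{GLS}.

\begin{lem}\label{lem:gap}
Let $I \subseteq [0, (p-1)/2]$ be a set of $A \geq 1$ consecutive integers.
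Let $\phi : I \to \mathbb{F}_p^*$ be given either by $\phi(a) = B(a)$, or by $\phi(a) = B(a + t)/B(a)$, where $t$ is a nonzero integer with $I + t \subseteq [0, (p-1)/2]$.
Then $\phi$ takes each value at most $4A^{2/3}$ times.
\end{lem}
\begin{proof}
For $1 \leq s < p$, define
\begin{equation*}
R_s(X) := (4g)^s \prod_{i=0}^{s-1} \frac{X + i + 1/2}{X + i + 1} \in \mathbb{F}_p(X) .
\end{equation*}
If $0 \leq a < a + s \leq (p-1)/2$, then none of the linear factors vanishes at $a$, and $B(a+s)/B(a) = R_s(a)$ in $\mathbb{F}_p$.

Let $D(\xi)$ be the order of $R_s$ at $\xi \in \mathbb{F}_p$.
Then $D$ is the indicator function of $E + 1/2$ minus that of $E$, where $E := \{-1, \ldots, -s\}$.
Only constant functions on $\mathbb{F}_p$ are invariant under a nonzero translation.
Hence $E + 1/2 \neq E$, so that $D \neq 0$.
As the values of $D$ sum to zero, $D$ is not constant, and so it is not invariant under translation by $t$.
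Thus neither $R_s(X)$ nor $R_s(X + t)/R_s(X)$ is constant.
Both have degree at most $2s$.
It follows that $\phi(a + s) = \phi(a)$ has at most $2s$ solutions with $a, a + s \in I$.

Now suppose that $\phi$ takes the same value at $a_1 < \cdots < a_Z$, and put $S := \lfloor A^{1/3} \rfloor$.
At most $S(S+1)$ of the gaps $a_{i+1} - a_i$ are $\leq S$, and at most $A/(S+1)$ of them are $> S$.
Therefore $Z \leq 1 + S(S+1) + A/(S+1) \leq 4A^{2/3}$.
\end{proof}

For a single prime, this has the following consequence.

\begin{lem}\label{lem:single}
For $M \geq 1$, the congruence $B(N) \equiv b \pmod p$ has $O(M^{2/3} + Mp^{-1/3})$ solutions with $0 \leq N \leq M$.
\end{lem}
\begin{proof}
Write $N = pN' + a$ with $0 \leq a < p$.
By Lemma~\ref{lem:lucas}(i), a solution has $a \leq (p-1)/2$, and $N'$ determines $B(a)$ modulo $p$.
By Lemma~\ref{lem:gap}, there are at most $4(M+1)^{2/3}$ solutions if $M < p$, and at most $(2M/p) \cdot 4p^{2/3}$ otherwise.
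\end{proof}

We now pass to several primes.
Taking differences in order to separate digital functions in coprime bases is a known device (see, e.g., Kim~\cite{Kim}).
Here it is especially efficient, since the integers involved have only small digits and no carries occur.

\begin{lem}\label{lem:several}
Let $d > 1$ be an odd squarefree integer with $k$ prime factors, let $r$ be an integer, and let $x \geq d^{4k}$.
Then the number of integers $N \in [0, x]$ such that
\begin{equation*}
N \equiv r \pmod d \quad\text{and}\quad B(N) \equiv b \pmod d
\end{equation*}
is $O(2^k x d^{-7/6})$.
\end{lem}
\begin{proof}
Let $\mathcal{S}$ be the set of these $N$, let $S := \#\mathcal{S}$, and let $S_h$ be the number of $N \in \mathcal{S}$ with $N + dh \in \mathcal{S}$.
Cover $[0, x]$ by at most $2x/d^2$ disjoint half-open intervals of length $d^2$.
Counting the pairs of elements of $\mathcal{S}$ in the same interval and using the Cauchy--Schwarz inequality, we get
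\begin{equation}\label{equ:CS}
S^2 \leq \frac{2x}{d^2}\Big(S + 2\sum_{h=1}^{d-1} S_h\Big) .
\end{equation}

Fix $h$ with $1 \leq h < d$, and put $t := dh$.
Given $p \mid d$, write $t$ in the balanced form
\begin{equation*}
t = \sum_{j=0}^{\lambda} t_j p^j, \qquad |t_j| \leq \frac{p-1}{2}, \qquad t_\lambda \neq 0 ,
\end{equation*}
which is unique.
Here $t_0 = 0$ and $\lambda = \lambda(p) \geq 1$.
Also $t > p^\lambda/2$, whence
\begin{equation}\label{equ:period}
p^{\lambda + 1} < 2pt < 2d^3 \leq d^4 .
\end{equation}

Suppose that $N, N + t \in \mathcal{S}$.
By Lemma~\ref{lem:lucas}(i), the base-$p$ digits of both numbers lie in $[0, (p-1)/2]$.
Their differences therefore give a balanced expansion of $t$.
By uniqueness, if $N_j$ are the digits of $N$, then those of $N + t$ are $N_j + t_j$ for $j \leq \lambda$, and $N_j$ for $j > \lambda$.
Since $B(N + t) \equiv B(N) \not\equiv 0 \pmod p$, we deduce that
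\begin{equation}\label{equ:quotient}
\prod_{j=1}^{\lambda} \frac{B(N_j + t_j)}{B(N_j)} \equiv 1 \pmod p .
\end{equation}
The digit $N_0$ is determined by $r$.
For each choice of $N_1, \ldots, N_{\lambda - 1}$, the congruence (\ref{equ:quotient}) and Lemma~\ref{lem:gap} leave at most $4p^{2/3}$ values for $N_\lambda$.
Hence $N$ is confined to a proportion at most $4p^{-4/3}$ of the residue classes modulo $p^{\lambda + 1}$.

By the Chinese remainder theorem, $N$ is then confined to a proportion at most $4^k d^{-4/3}$ of the classes modulo $Q := \prod_{p \mid d} p^{\lambda(p) + 1}$.
By (\ref{equ:period}) we have $Q \leq d^{4k} \leq x$, so that $S_h \leq 2x \cdot 4^k d^{-4/3}$.
Inserting this in (\ref{equ:CS}) gives
\begin{equation*}
S^2 \leq 2x d^{-2} S + 8 \cdot 4^k x^2 d^{-7/3} ,
\end{equation*}
and therefore $S \leq 2xd^{-2} + 3 \cdot 2^k x d^{-7/6}$.
\end{proof}

The last two lemmas deal with smaller primes.
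In both of them, $x$ exceeds a sufficiently large absolute constant and $v$ is a real number with
\begin{equation}\label{equ:vrange}
L^{1/5} \leq v \leq L^{3/5} .
\end{equation}
We set
\begin{equation*}
\mathcal{P}_v := \{p : e^v < p \leq e^{2v}\}, \qquad \mu(v) := \min\{v, L/v\} .
\end{equation*}
For $p \in \mathcal{P}_v$, let $J_p$ be the set of integers $j$ such that $x^{1/2} \leq p^j \leq x^{3/4}$.
Then
\begin{equation}\label{equ:Jp}
\frac{L}{9v} \leq \#J_p \leq \frac{L}{v} .
\end{equation}
We call $p \in \mathcal{P}_v$ \emph{compatible} with a real number $t$ if
\begin{equation*}
\sin(2\pi t / p^j) \geq -1/10 \quad \text{for all } j \in J_p ,
\end{equation*}
and we write $\beta(t)$ for the sum of the reciprocals of the primes compatible with $t$.

Ford and Konyagin~\cite{FK} used trigonometric majorants to detect small digits in boundedly many bases.
We need a growing number of bases, and we handle them with a Riesz product over a tuple of primes whose frequencies $p^{-j}$ are dissociated.

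\begin{lem}\label{lem:deviation}
The set of $t \in [-x, x]$ such that $\beta(t) > e^{-\mu(v)/100}$ has Lebesgue measure $O(x^{1 - 1/10000})$.
\end{lem}
\begin{proof}
Put $k := \lfloor v/100 \rfloor$.
We say that $(p_1, \ldots, p_k) \in \mathcal{P}_v^k$ is \emph{good} if
\begin{equation}\label{equ:good}
\Big| \sum_{i=1}^k \sum_{j \in J_{p_i}} \varepsilon_{i,j}\, p_i^{-j} \Big| \geq x^{-4/5}
\end{equation}
for all choices of $\varepsilon_{i,j} \in \{0, \pm1, \pm2\}$, not all zero.
Otherwise we say that it is \emph{bad}.
The \emph{weight} of the tuple is $1/(p_1 \cdots p_k)$.

We first show that few $t$ are compatible with all the primes of a good tuple.
Let
\begin{equation*}
\Phi(\theta) := \frac{8}{15}(1 + \sin 2\pi\theta)(2 - \sin 2\pi\theta) = \frac45 + \frac{8}{15}\sin 2\pi\theta + \frac{4}{15}\cos 4\pi\theta .
\end{equation*}
Then $\Phi \geq 0$, and $\Phi(\theta) \geq 1$ whenever $\sin 2\pi\theta \geq -1/10$.
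The constant Fourier coefficient of $\Phi$ is $4/5$, and the absolute values of all its Fourier coefficients sum to $8/5$.

For a good tuple, put $R := \sum_i \#J_{p_i}$.
By (\ref{equ:Jp}), we have $L/1000 \leq R \leq L/100$.
The measure of the set of $t \in [-x, x]$ compatible with all of $p_1, \ldots, p_k$ is at most
\begin{equation}\label{equ:riesz}
\int_{-x}^{x} \prod_{i=1}^k \prod_{j \in J_{p_i}} \Phi(t/p_i^j) \,\mathrm{d}t \leq 2x\left(\frac45\right)^{R} + x^{4/5}\left(\frac85\right)^{R} \ll x^{1 - 1/5000} .
\end{equation}
Indeed, after expanding the product, each exponential with $(\varepsilon_{i,j}) \neq 0$ has an integral of modulus at most $x^{4/5}$, by (\ref{equ:good}).

Next we show that a bad tuple has an entry which is almost determined by the others.
Take coefficients violating (\ref{equ:good}).
Among the pairs $(i, j)$ with $\varepsilon_{i,j} \neq 0$, choose one for which $q := p_i^j$ is least, and put $\varepsilon := \varepsilon_{i,j}$.
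The terms with denominator at least $e^v q$ contribute at most $4ke^{-v}/q$ in absolute value.
Moreover, $x^{-4/5} \leq x^{-1/20}/q \leq e^{-v}/q$.
Each entry of the tuple has at most one power in $[q, e^v q)$, and for $p_i$ this power is $q$.
Hence
\begin{equation}\label{equ:pinned}
|\varepsilon + \sigma p_i^j| \leq \eta := 5ke^{-v} ,
\end{equation}
where $\sigma$ is the sum of the terms $\varepsilon_{i',j'}\, p_{i'}^{-j'}$ with $i' \neq i$ and $q \leq p_{i'}^{j'} < e^v q$.

List the numbers $p_{i'}^{j'}$, for $i' \neq i$ and $j' \in J_{p_{i'}}$, in nondecreasing order and with multiplicity.
The list has at most $L$ entries, and the denominators in $\sigma$ form a block of fewer than $k$ consecutive entries.
Thus $\sigma$ belongs to a set of at most $5^k L$ numbers, which depends only on $(p_{i'})_{i' \neq i}$.
There are also at most $4L$ possibilities for $(\varepsilon, j)$.

For fixed $\sigma$, $\varepsilon$, and $j$, the ratio of two positive solutions $p_i$ of (\ref{equ:pinned}) is at most $(1 + \eta)/(1 - \eta) \leq 1 + 3\eta$.
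So the solutions in $\mathcal{P}_v$ have reciprocal sum at most $e^{-v} + 3\eta \leq 4\eta$.
We conclude that every bad tuple has an entry $p_i$ lying in a set, determined by the other entries, whose reciprocal sum is at most
\begin{equation}\label{equ:rho}
5^k L \cdot 4L \cdot 4\eta = 80\, k\, 5^k L^2 e^{-v} \leq \frac{e^{-v/2}}{k} .
\end{equation}
The last inequality holds because $k \leq v/100$, $L \leq v^5$, and $v$ is large.

Finally, put $\beta_0 := e^{-\mu(v)/100}$, so that $\beta_0 \geq 2e^{-v/2}$, and let $\mathcal{E}$ be the set in the statement.
For $t \in \mathcal{E}$, the $k$-tuples of primes compatible with $t$ have total weight $\beta(t)^k$.
By (\ref{equ:rho}), the bad ones among them have total weight at most $\beta(t)^{k-1} e^{-v/2} \leq \beta(t)^k/2$.
Therefore the good ones have total weight at least $\beta_0^k/2$.
Integrating over $\mathcal{E}$ and applying (\ref{equ:riesz}), we find that
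\begin{equation*}
\beta_0^k \operatorname{meas}(\mathcal{E}) \ll x^{1 - 1/5000} \Big(\sum_{p \in \mathcal{P}_v} \frac1p\Big)^k \leq x^{1 - 1/5000} ,
\end{equation*}
since the sum over $p$ equals $\log 2 + O(1/v)$ by Mertens's theorem.
As $k\mu(v) \leq L/100$, we have $\beta_0^{-k} \leq x^{1/10000}$, and the lemma follows.
\end{proof}

Compatibility involves only the leading digits of an integer, so it can be combined with divisibility conditions.

\begin{lem}\label{lem:digits}
Let $K$ be a positive integer with $2vK \leq L/3$.
Let $\mathcal{A}$ be the set of odd positive integers $n \leq x$ having at least $K$ distinct prime factors $p \in \mathcal{P}_v$ for which $B(\nu(n)) \not\equiv 0 \pmod p$.
Then
\begin{equation*}
\#\mathcal{A} \ll x e^{-K\mu(v)/100} + x^{1 - 1/10000} .
\end{equation*}
\end{lem}
\begin{proof}
Put $H := x^{1/3}$, and let $A(t)$ be the number of $n \in \mathcal{A}$ with $t \leq \nu(n) < t + H$.
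Then
\begin{equation}\label{equ:average}
H \cdot \#\mathcal{A} = \int_{-x}^{x} A(t) \,\mathrm{d}t .
\end{equation}
Let $n$ be counted by $A(t)$, and let $p$ be one of its prime factors as in the statement.
By Lemma~\ref{lem:lucas}(i), the fractional part of $\nu(n)/p^j$ is less than $1/2$ for every $j \geq 1$.
Hence $\sin(2\pi t/p^j) \geq -2\pi H x^{-1/2} \geq -1/10$ for $j \in J_p$, that is, $p$ is compatible with $t$.

Thus $n$ is a multiple of a product $d$ of $K$ distinct primes compatible with $t$, and $d \leq e^{2vK} \leq H$.
Since $\nu$ is injective, Lemma~\ref{lem:lucas}(iii) shows that each $d$ accounts for at most $2H/d$ values of $n$.
Consequently $A(t) \leq 2H\beta(t)^K$.
We use this bound in (\ref{equ:average}) outside the exceptional set of Lemma~\ref{lem:deviation}, and the trivial bound $A(t) \leq 2H$ on that set.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We may suppose that $x$ is large.
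Put
\begin{equation*}
w := \exp(2L^{1/5}), \qquad y := \exp(L^{3/5}), \qquad z := \exp(L^{4/5}/4) .
\end{equation*}
Let $\mathcal{V}$ be the set of the numbers $2^{-i} L^{3/5}$, with $i = 1, 2, \ldots$, that are at least $L^{1/5}$.
Then $\#\mathcal{V} \ll \log L$, every $v \in \mathcal{V}$ satisfies (\ref{equ:vrange}), and every prime in $(w, y]$ belongs to $\mathcal{P}_v$ for some $v \in \mathcal{V}$.
For $v \in \mathcal{V}$, let
\begin{equation*}
K_v := \left\lceil \frac{L^{4/5}}{2\mu(v)} \right\rceil .
\end{equation*}
Since $v/\mu(v) = \max\{1, v^2/L\}$, we have
\begin{equation}\label{equ:Kv}
2v(K_v - 1) \leq L^{4/5} \max\{1, v^2/L\} .
\end{equation}

We cover $\mathcal{N}(x)$ by five sets:
\begin{align*}
\mathcal{N}_1 &:= \{n \in \mathcal{N}(x) : p \mid n \text{ for some } p > z\} , \\
\mathcal{N}_2 &:= \Big\{n \in \mathcal{N}(x) : \prod_{p \mid n,\ y < p \leq z} p > z\Big\} , \\
\mathcal{N}_3 &:= \big\{n \in \mathcal{N}(x) : \#\{p \in \mathcal{P}_v : p \mid n\} \geq K_v \text{ for some } v \in \mathcal{V}\big\} , \\
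\mathcal{N}_4 &:= \{n \in \mathcal{N}(x) : p \mid n \text{ for some } p \leq w\} , \\
\mathcal{N}_5 &:= \mathcal{N}(x) \setminus (\mathcal{N}_1 \cup \mathcal{N}_2 \cup \mathcal{N}_3 \cup \mathcal{N}_4) .
\end{align*}

We start with $\mathcal{N}_1$.
Write $n = pm$ with $p > z$.
Then $m$ is odd and $m \geq 3$, and Lemma~\ref{lem:lucas}(ii) gives
\begin{equation}\label{equ:cofactor}
B(\nu(m)) \equiv b \pmod p .
\end{equation}
The rational number $B(\nu(m)) - b$ is not zero, because $|B(\nu(m))| > b$ in cases (W) and (C), while $|B(\nu(m))| < b$ in case (M).
Its numerator is at most $e^{O(m)}$ in absolute value, so (\ref{equ:cofactor}) holds for $O(m)$ primes $p$.
Hence the $n$ with $m \leq x^{1/3}$ number $O(x^{2/3})$.
For the others, $p < x^{2/3}$ and $\nu(m) \leq x/p$, and we apply Lemma~\ref{lem:single}.
This yields
\begin{equation*}
\#\mathcal{N}_1 \ll x^{2/3} + \sum_{z < p < x^{2/3}} \left(\frac{x^{2/3}}{p^{2/3}} + \frac{x}{p^{4/3}}\right) \ll x^{8/9} + xz^{-1/3} \ll x\exp(-L^{4/5}/12) .
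\end{equation*}

Next, let $n \in \mathcal{N}_2$.
Multiplying its distinct prime factors in $(y, z]$ one at a time, we obtain a squarefree divisor $d$ of $n$ with $z < d \leq z^2$ and with all prime factors greater than $y$.
The number $k$ of these factors is at most $\log d / \log y$.
Hence $2^k \leq d^{1/42}$ and
\begin{equation*}
4k\log d \leq \frac{16(\log z)^2}{\log y} = L .
\end{equation*}
Moreover, $\nu(n) \equiv \nu(d)$ and $B(\nu(n)) \equiv b$ modulo $d$.
By Lemma~\ref{lem:several}, each such $d$ arises from $O(2^k x d^{-7/6}) = O(xd^{-8/7})$ values of $n$.
Therefore
\begin{equation*}
\#\mathcal{N}_2 \ll x\sum_{d > z} d^{-8/7} \ll xz^{-1/7} = x\exp(-L^{4/5}/28) .
\end{equation*}

We turn to $\mathcal{N}_3$.
Every $v \in \mathcal{V}$ is at most $L^{3/5}/2$, so (\ref{equ:Kv}) gives $2vK_v \leq L^{3/5} + L/4 \leq L/3$.
If $n \in \mathcal{N}$ and $p \mid n$, then $B(\nu(n)) \equiv b \not\equiv 0 \pmod p$.
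Thus Lemma~\ref{lem:digits} applies with $K = K_v$, and we get
\begin{equation*}
\#\mathcal{N}_3 \ll (\log L)\left(x\exp(-L^{4/5}/200) + x^{1 - 1/10000}\right) \ll x\exp(-L^{4/5}/250) .
\end{equation*}

For $\mathcal{N}_4$ it is enough to count digits in one base, as in~\cite[Lemma~2.1]{FK}.
Fix $p \leq w$ and put $\ell := \lfloor L/\log p \rfloor$, so that $p^\ell \leq x$ and $\ell \geq L^{4/5}/2 - 1$.
If $n \in \mathcal{N}(x)$ is a multiple of $p$, then by Lemma~\ref{lem:lucas} the last base-$p$ digit of $\nu(n)$ is prescribed, and each of the next $\ell - 1$ digits has at most $(p+1)/2 \leq 2p/3$ possible values.
There are therefore at most $(2x/p)(2/3)^{\ell - 1}$ such $n$, and
\begin{equation*}
\#\mathcal{N}_4 \ll x\left(\frac23\right)^{L^{4/5}/2} \sum_{p \leq w} \frac1p \ll x\exp(-L^{4/5}/5) .
\end{equation*}

Lastly, let $n \in \mathcal{N}_5$.
All the prime factors of $n$ lie in $(w, z]$.
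Those greater than $y$ have product at most $z$, and at most $K_v - 1$ of them lie in $\mathcal{P}_v$, for each $v \in \mathcal{V}$.
Using (\ref{equ:Kv}) and $\sum_{v \in \mathcal{V}} v^2 \leq L^{6/5}/3$, we obtain
\begin{equation*}
\sum_{p \mid n} \log p \leq \log z + L^{4/5}\sum_{v \in \mathcal{V}} \left(1 + \frac{v^2}{L}\right) \leq \frac{L}{3} + O(L^{4/5}\log L) \leq \frac{L}{2} .
\end{equation*}
Hence $n = a^2 s$ with $s$ squarefree and $s \leq x^{1/2}$, so that
\begin{equation*}
\#\mathcal{N}_5 \leq \sum_{s \leq x^{1/2}} \left(\frac{x}{s}\right)^{1/2} \ll x^{3/4} .
\end{equation*}

Adding the five bounds gives $\#\mathcal{N}(x) \ll x\exp(-L^{4/5}/250)$, and the proof is complete.

\section{Concluding remarks}

All the constants above are effective, and we have not tried to optimize the number $1/250$.

The exponent $4/5$ can be explained informally.
Consider integers $n$ near $x$ whose prime factors all have logarithm about $v$, where $v \geq L^{1/2}$.
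The hypothesis $d^{4k} \leq x$ of Lemma~\ref{lem:several} allows $\log d$ to be of order $(Lv)^{1/2}$, so that lemma saves a factor $\exp(c(Lv)^{1/2})$, for some $c > 0$.
Lemma~\ref{lem:digits} uses about $L/v$ digits in each of about $L/v$ bases, and saves a factor $\exp(cL^2/v^2)$.
The two savings agree at $v = L^{3/5}$.

Each digit should be small with probability about $1/2$, so we expect the second saving to be of the right order.
A larger exponent, or a bound of the form $O(x^{1-\delta})$, thus seems to call for a version of Lemma~\ref{lem:several} in which the period $Q$ may exceed $x$.
We have not been able to prove one.

\end{document}
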